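\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{introcorollary}{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divv}{div}

\title{The Gauss map for Prym varieties\\ of double covers of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

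\begin{document}
\maketitle

\begin{abstract}
Podelski computed the degree of the Gauss map of the Prym theta divisor for \'etale double covers of bielliptic curves. We replace the elliptic base by any hyperelliptic curve of genus $h\ge2$. For a general branch divisor and in dimension $g\ge 8h-8$, we obtain a closed formula for all \'etale double covers outside one explicit series. Unlike in the bielliptic case, the degree always exceeds that of a Jacobian.
\end{abstract}

\tableofcontents

\section{Introduction}

The theta divisor of a $g$-dimensional complex principally polarized abelian variety $(A,\Theta)$ has a Gauss map
\[ \GG_\Theta:\Theta\dashrightarrow \PP(T_0^\vee A), \]
which records the conormal direction at each smooth point. It is dominant unless $(A,\Theta)$ is a product. Its degree can only drop under specialization \cite{CK}, and the resulting stratification of $\mathcal A_g$ is a tool for the Schottky problem \cite{CGS}. Write $b_n=\binom{2n}{n}$. For the Prym variety $(P,\Xi)$ of an \'etale double cover $\pi:\tilde C\to C$, the results closest to ours are these:
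\begin{itemize}
\item If $P$ is a non-hyperelliptic Jacobian, the degree is $b_{g-1}$ \cite{ACGH}.
\item If $C$ is general, Verra \cite{Ver} found $D(g+1)+2^{g-2}$, where $D(g+1)$ is the degree of the locus of quadrics of rank at most $3$ in $\PP^g$.
\item If $C$ is a double cover of an elliptic curve, Podelski \cite[Theorem 1]{Pod1} found
\[ b_{g-1}-2N_{\rm ad}\quad(t=0),\qquad b_{t-1}b_{g-t}+b_tb_{g-t-1}-2^{g-1}-2N_{\rm ad}\quad(t>0). \]
Here $t$ is the type defined below, and $N_{\rm ad}$ vanishes for a general cover. Degenerations are studied in \cite{Pod1,Pod2}.
\end{itemize}
We extend the last formula to bases of higher genus. Let $B$ be a smooth curve of genus $h\ge2$, and let $p:C\to B$ be a double cover branched at $2d>0$ points. Then $P$ has dimension $g=2h-2+d$. If $\tilde C\to B$ is Galois, then $\tilde C=C'\times_BC''$ for double covers $C',C''$ of $B$ with $2t$ and $2d-2t$ branch points, where $0\le t\le d/2$. We say that $\pi$ has \emph{type $t$}. Otherwise we call $\pi$ \emph{dihedral}.

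For hyperelliptic $B$, we call $\pi$ \emph{exceptional} if it is defined by $p^*\OO_B(w_1-w_2)$ for two Weierstrass points $w_1,w_2$. This concerns $\binom{2h+2}{2}$ of the $2^{2g+2}-1$ covers of $C$, all of type $0$. Put
\[ \gamma_{g,h}=\sum_{i=0}^{h-1}4^{\,g-2-i}\binom{g-2}{2i}. \]

\begin{maintheorem}\label{main}
Let $h\ge2$ and $g\ge 8h-8$. Let $B$ be any hyperelliptic curve of genus $h$, and let $C\to B$ be a double cover of genus $g+1$ with general branch divisor. For every connected non-exceptional \'etale double cover $\pi:\tilde C\to C$,
\[
\deg\GG_\Xi=\gamma_{g,h}+
\begin{cases}
2^{g-2}&\text{if $\pi$ is dihedral,}\\
0&\text{if $t\ge2$,}\\
2^{2g-2h-3}&\text{if $t=1$,}\\
-(g-2h-2)\,2^{2g-2h-3}&\text{if $t=0$.}
\end{cases}
\]
\end{maintheorem}

Thus all types $t\ge2$ give the same degree, whereas for $h=1$ the degree is strictly decreasing in $t\geq 1$. For fixed $h$, the degree is asymptotic to $4^{g-h-1}g^{2h-2}/(2h-2)!$. Semicontinuity gives information on other covers.

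\begin{introcorollary}\label{cor1}
Let $h\ge2$ and $g\ge8h-8$.
\begin{enumerate}
\item The formula is an upper bound for all non-exceptional covers over a hyperelliptic base, with any reduced branch divisor.
\item It is a lower bound when $B$ is a general curve of genus $h$, the branch divisor is general, and $(h,t)\ne(2,0)$.
\end{enumerate}
\end{introcorollary}

A general bielliptic Prym variety of type $0$ has the Gauss degree of a Jacobian. This does not happen for our covers.

\begin{introcorollary}\label{cor2}
In Theorem \ref{main} and in Corollary \ref{cor1}(2), we have $\deg\GG_\Xi>4^{g-2}>b_{g-1}$.
\end{introcorollary}

\begin{remark}
One would like an exact formula for every cover of every base curve, and we do not reach this. We have no analogue of $N_{\rm ad}$ for special branch divisors, and only a lower bound for non-hyperelliptic $B$. The range $g<8h-8$ and the exceptional covers are not treated. For $h=2$, all covers of type $0$ are exceptional.
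\end{remark}

The proof in \cite{Pod1} parametrizes $\Xi$ by effective divisors on $C'$ and $C''$, which is special to an elliptic base. We start instead from two ideas of Verra \cite{Ver}: to describe a Gauss fibre by quadrics of rank three, and to separate parities by a signed count. Since $C$ is tetragonal, these quadrics give ternary forms over $\PP^1$ with square determinant. Each form has two companions with the same determinant. This is a version of Donagi's tetragonal construction \cite{Don}. Fibrewise it is the Regge symmetry of tetrahedra, whose link with the root system $D_4$ is explained in \cite{Boa}.

Section \ref{sec2} sets up this description. Section \ref{sec3} counts forms with square determinant, with and without signs. Section \ref{sec4} proves the theorem and the corollaries.

\subsection{Summary for a base of genus $2$}
Here $\gamma_{g,2}=2^{2g-7}(g^2-5g+14)$. The first values, together with the earlier ones, are:
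\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
g&\text{Jacobian}&h=1,\ t=1&t\ge2&\text{dihedral}&t=1&\text{general Prym}\\ \hline
8&3432&5152&19456&19520&19968&27520\\
9&12870&19478&102400&102528&104448&183168\\
10&48620&73848&524288&524544&532480&1244928\\ \hline
\end{array}
\]

\section{Tetragonal Prym varieties}\label{sec2}

\subsection{Ternary forms}
A \emph{polynomial} is a section of some $\OO(k)$ on $\PP^1$. A \emph{form} is a section $G\in H^0(S^2\E)$, where $\E$ is a bundle of rank $3$ on $\PP^1$. We view it as a quadratic form on $\E^\vee$. A bundle on $\PP^1$ is \emph{nef} if it has no summand of negative degree.

Call $G$ \emph{admissible} if $\det G=r^2\neq0$ for a polynomial $r$, and $G$ has rank at least $2$ at every point. Locally $G=\mathrm{diag}(1,1,r^2)$. So there is a unique rank $3$ bundle $\V(G)\supset\E^\vee$ on which $G$ is regular and everywhere nondegenerate. By \cite{Gro},
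\[ \V(G)\simeq\OO(a)\oplus\OO\oplus\OO(-a)\simeq S^2\U^\vee\otimes\det\U \]
for a rank $2$ bundle $\U$, with the determinant as quadratic form. The \emph{sign} of $G$ is $\chi(G)=(-1)^a=(-1)^{\deg\U}$. It equals $(-1)^{\deg\ell}$ for every isotropic line subbundle $\ell\subset\V(G)$. It is the second Stiefel--Whitney class, so it is locally constant in families.

\subsection{The construction}
Let $\varphi:C\to\PP^1$ have degree $4$, with $C$ smooth of genus $g+1$. Let $\pi:\tilde C\to C$ be a connected \'etale double cover, with involution $\sigma$ and line bundle $\eta$. Put
\[ \E=\ker(\Tr:\varphi_*K_C\to K_{\PP^1}),\qquad e=\deg\E=g-2. \]
Then $H^0(\E)=H^0(K_C)$. Each fibre of $\varphi$ embeds in the plane of lines of $\E_x^\vee$ as the base scheme of a pencil of conics, namely the kernel of $S^2\E_x\twoheadrightarrow(\varphi_*K_C^2)_x$ \cite{CE}. The fibre is curvilinear, so the pencil contains a smooth conic. For $0\ne\omega\in H^0(K_C\otimes\eta)=T_0^\vee P$, define
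\[ \Pi=\{(G,\zeta)\in H^0(S^2\E)\times\CC\mid G\mapsto\zeta\omega^2\in H^0(K_C^2)\}. \]

Over a general $x\in\PP^1$, number the four points of $C$ and choose a point of $\tilde C$ over each. Then $\omega/dx$ has values $\omega_1,\dots,\omega_4$. A local section $a$ of $\varphi_*\OO_C$ or $\varphi_*\eta$ has values $a_1,\dots,a_4$. Monodromy permutes the $\omega_j$ with an even number of sign changes, because this holds for each local monodromy.

In this section $\{k,l,n\}=\{2,3,4\}$. On $\E_x=\{\xi\in\CC^4\mid\sum\xi_j=0\}$ use the coordinates $\xi_1+\xi_k$. An element of $\Pi$ has matrix
\begin{equation}\label{matrix}
\begin{pmatrix}y_2&\zeta c_4&\zeta c_3\\ \zeta c_4&y_3&\zeta c_2\\ \zeta c_3&\zeta c_2&y_4\end{pmatrix},
\qquad
\begin{aligned}
&y_2+y_3+y_4=\zeta\textstyle\sum_j\omega_j^2,\\
&c_k=\tfrac12(\omega_1^2+\omega_k^2-\omega_l^2-\omega_n^2).
\end{aligned}
\end{equation}
In the dual coordinates, $\E^\vee\otimes K_{\PP^1}=\varphi_*\OO_C/\OO$ is the module $\LL_0$ of vectors $(a_1+a_k-a_l-a_n)_k$ with $a\in\varphi_*\OO_C$. Let $\LL_\pm$ be the $\OO_{\PP^1}$-module generated by the vectors
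\[ (a_1a_k\pm a_la_n)_k,\qquad a\in\varphi_*\eta. \]
These are well-defined torsion-free quotients of $S^2\varphi_*\eta$. For $i\in\{0,+,-\}$ put $\E_i=\LL_i^\vee\otimes K_{\PP^1}$. Put $G_0=G$, and define $G_\pm$ by \eqref{matrix} with $c_k$ replaced by
\[ c_k^\pm=\omega_l\omega_n\pm\omega_1\omega_k. \]
On the vectors $(1,\pm1,\pm1)$, the three forms take values of the shape
\begin{equation}\label{values}
4\zeta\omega_j^2\quad\text{or}\quad\zeta(\omega_1\pm\omega_2\pm\omega_3\pm\omega_4)^2 .
\end{equation}

The next lemma gives $G_\pm$ an intrinsic meaning. We work over an analytic open subset of $\PP^1$, with a nowhere vanishing section $G$ of $S^2\E$ that maps to $\omega^2$. Suppose that $G$ is the pullback of the determinant by a map $\Phi:\E^\vee\to S^2\U^\vee\otimes\det\U$. We view $\Phi$ also as a quadratic form on $\varphi^*\U$ with values in $K_C\otimes\varphi^*\det\U$. Put $\mathcal D=K_{\PP^1}\otimes\det\U$.

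\begin{lemma}\label{spectral}
Assume that $\Phi$ has no zero on $C$. Then $\Phi=\Nm\circ u$ for a line bundle quotient $u:\pi^*\varphi^*\U\to L$, unique up to $\sigma$. The bundle $\mathbb E=\varphi_*\pi_*L$ has a nondegenerate $\mathcal D$-valued form, and $\U$ is an isotropic subbundle. With $\M=\U^\perp/\U$, there are maps
\[ \E_\pm^\vee\to\Lambda^2_\pm\M\otimes\mathcal D^{-1} \]
which pull back the quadratic forms to $G_\pm$. Here $\Lambda^2_\pm$ are the eigenbundles of the Hodge star.
\end{lemma}

\begin{proof}
We have $\det\Phi=\omega^2$. On $\tilde C$, add to $\Phi$ the alternating form $\sqrt{-1}\,\omega$. The sum has rank one everywhere, and $\sigma$ transposes it. So it equals $u\otimes\sigma^*u$, with $\Nm L=K_C\otimes\varphi^*\det\U$. The form $\Tr\circ\Nm$ on $\mathbb E$ is nondegenerate by duality for $\varphi$. It vanishes on $\U$ because $\Phi$ has trace zero. A nonzero vector in the kernel of $\U_x\to\mathbb E_x$ would lie in the radical of every form in $\Phi(\E_x^\vee)$, forcing $G(x)=0$.

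For general $x$, the space $\mathbb E_x$ is an orthogonal sum of four planes. Let $\Omega_j$ be their unit bivectors, oriented by the chosen points of $\tilde C$. Multiplication by $a\in\varphi_*\eta$ is skew, and corresponds up to a constant to $\sum a_j\Omega_j$. The exterior square of this bivector is
\[ \sum_{k,\pm}(a_1a_k\pm a_la_n)\,\alpha_k^\pm,\qquad \alpha_k^\pm=\Omega_1\Omega_k\pm\Omega_l\Omega_n. \]
Hence $\LL_\pm$ maps to $\Lambda^4_\pm\mathbb E\otimes\mathcal D^{-2}$. Contraction with a generator $X$ of $\det\U$ sends $\Lambda^4\mathbb E$ to $\Lambda^2\U^\perp$. The induced map to $\Lambda^2\M$ commutes with the Hodge stars, for a suitable orientation of $\M$. This defines the two maps.

We have $\langle X,\Omega_j\rangle=\omega_j$, up to a common sign. The vector $X\lrcorner\,\Omega_i\Omega_j$ has square $\det(\Phi_i+\Phi_j)$, which is $y_k$ if $\{i,j\}$ is $\{1,k\}$ or $\{l,n\}$. For distinct $i,j,j'$, its product with $X\lrcorner\,\Omega_i\Omega_{j'}$ is $\omega_j\omega_{j'}$. Disjoint pairs give orthogonal vectors. So the $X\lrcorner\,\alpha_k^\pm$ have Gram matrix $2G_\pm$, and we rescale.
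\end{proof}

\begin{proposition}\label{regge}
The rule $(G,\zeta)\mapsto G_\pm$ defines linear maps $\Pi\to H^0(S^2\E_\pm)$. There are isomorphisms $\det\E_\pm\simeq\det\E$ under which $\det G_\pm=\det G$.
\end{proposition}

\begin{proof}
Fix $x\in\PP^1$. Germs of pairs $(G,1)$ with $G\mapsto\omega^2$ and $\det G(x)\ne0$ span all germs of pairs $(G,\zeta)$, since the pencil at $x$ contains a smooth conic. Lemma \ref{spectral} applies to these germs, so $G_\pm$ is regular at $x$.

Expanding shows that $\rho=(c_k^\pm)^2-c_k^2$ is independent of $k$, and that
\[ 2c_2^\pm c_3^\pm c_4^\pm-2c_2c_3c_4=\rho\textstyle\sum\omega_j^2. \]
So the three matrices have the same determinant. It remains to compare the lattices.

Near $x$, trivialize $\pi$, which may exchange the two signs, and write $\varphi_*\OO_C=\OO[a]$. The images of $a,a^2,a^3$ form a basis of $\LL_0$. Its determinant is a constant multiple of $\prod_{i<j}(a_i-a_j)$. Polarizing the generators of $\LL_-$ at $1$ gives $\LL_0\subset\LL_-$. Equality follows from the identity, valid for any section $a$,
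\[ 2(a_1a_k-a_la_n)=\Tr(a)(a_1+a_k-a_l-a_n)-(a_1^2+a_k^2-a_l^2-a_n^2). \]
Finally, put $\theta_k=a_1a_k+a_la_n$. The polynomials in $a_1,\dots,a_4$ invariant under the stabilizer of $\theta_k$ are spanned by $1,\theta_k,\theta_k^2$ over the symmetric ones. Also $\theta_k^2=a_1^2a_k^2+a_l^2a_n^2+2a_1a_2a_3a_4$. So $1,\theta,\theta^2$ is a basis of $\LL_+$. Its determinant is $\pm\prod_{i<j}(a_i-a_j)$ as well.
\end{proof}

\subsection{The fibres of the Gauss map}
A \emph{solution} is an element $(G,1)\in\Pi$ such that $\det G$ is the square of a polynomial, possibly zero. It is \emph{good} if $\det G\ne0$ and, for each root $x$ of $\det G$, some $(G^1,0)\in\Pi$ satisfies
\[ \tfrac{d}{ds}\big|_{s=0}\det(G+sG^1)(x)\ne0. \]
For a good solution all three forms $G_i$ are admissible, because the determinant has zero differential at matrices of rank at most one. Write $\V_i=\V(G_i)$ and $\chi_i=\chi(G_i)$.

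\begin{proposition}\label{fibre}
A good solution satisfies $\chi_0\chi_+\chi_-=1$. If $\omega$ is general and all solutions are good, then $\deg\GG_\Xi$ is twice the number of solutions for which $\V_0,\V_+,\V_-$ are trivial.
\end{proposition}

\begin{proof}
Let $\Phi:\E^\vee\to\V_0$ be the inclusion. Suppose that $\Phi$ vanishes at a point of $C$ over $x$. Then the conic $G(x)$ is singular at a base point of the pencil, and all the derivatives above vanish. So Lemma \ref{spectral} applies to good solutions, and $\V_\pm=\Lambda^2_\pm\M\otimes\mathcal D^{-1}$.

Let $c=\deg\mathcal D$. By \cite{Gro}, $\M$ is the sum of two hyperbolic planes $\OO(a)\oplus\OO(c-a)$ and $\OO(b)\oplus\OO(c-b)$. The two bundles $\V_\pm$ contain isotropic line subbundles of degrees $a+b-c$ and $a-b$. Hence $\chi_+\chi_-=(-1)^c=\chi_0$.

Recall that $\Xi$ consists of the $L$ with $\Nm L=K_C$ and $h^0(L)$ even and positive. Such an $L$ is a smooth point exactly when $H^0(L)$ has a basis $s_1,s_2$ with $s_1\sigma^*s_2-s_2\sigma^*s_1\ne0$. This section then represents $\GG_\Xi(L)$; see \cite[\S6]{Mum} and \cite[\S2]{Ver}.

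Let $\GG_\Xi(L)=[\omega]$. After scaling, the norm on $\U=H^0(L)\otimes\OO$ is a form $\Phi$ of determinant $\omega^2$. It gives a solution with $\V_0$ trivial. Since $\mathbb E\simeq\mathbb E^\vee(-2)$ has $h^0=2$ and contains $\U$ as a subbundle, we get $\mathbb E\simeq\OO^2\oplus\OO(-1)^4\oplus\OO(-2)^2$. So $\M\simeq\OO(-1)^4$ and $\V_\pm$ are trivial.

Conversely, suppose the three bundles are trivial, and take $\U=\OO^2$. The graded pieces of $\U\subset\U^\perp\subset\mathbb E$ are $\OO^2$, $\OO(-1)^4$ and $\OO(-2)^2$. Thus $h^0(L)=2$ and $\GG_\Xi(L)=[\omega]$. The solution determines the pair $\{L,\sigma^*L\}$. These two bundles are distinct for general $\omega$, as $\sigma^*$ has finitely many fixed points on $P$.
\end{proof}

\section{Forms with square determinant}\label{sec3}

\subsection{Two cohomology classes}
Let $\mathfrak A$ be the stack of pairs $(\E,G)$ with $\deg\E=e$ such that $G$ induces a surjection $H^1(\mathrm{End}\,\E)\to H^1(S^2\E)$. Such pairs are unobstructed, so $\mathfrak A$ is smooth. The condition says that the cokernel of $\mathrm{End}\,\E\to S^2\E$ has no $H^1$. It holds in each of these cases:
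\begin{itemize}
\item $\E$ is nef;
\item $\det G\ne0$;
\item $G$ has generic rank $2$, and its kernel in $\E^\vee$ has degree at most $0$.
\end{itemize}
We use rational cohomology. All our computations take place in open substacks of finite type, which are global quotients, so this is equivariant cohomology as in \cite{EG}.

Let $\mathfrak S\subset\mathfrak A$ be the locus where $\det G$ is a square. At an admissible form, the cokernel above is the structure sheaf of $\divv\det G$. Hence $\divv\det$ is a smooth map to $\PP^{2e}$ near this form. The squares form a smooth subvariety of $\PP^{2e}$ of codimension $e$ and degree $2^e$. So the admissible forms are an open part of $\mathfrak S$, smooth of codimension $e$. Define
\[ \mathfrak u,\mathfrak s\in H^{2e}_{\mathfrak S}(\mathfrak A) \]
as follows. The class $\mathfrak u$ is the pullback by $\det$ of the class of the cone of squares. The class $\mathfrak s$ is the sum of the closures of the components of the admissible locus, each weighted by its sign.

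A projective space of forms in $\mathfrak A$ maps to $\mathfrak A$ once we adjoin a square root of $\OO(1)$. This does not change rational cohomology. If it meets the admissible locus transversally at an isolated point $G$, then $\mathfrak u$ and $\mathfrak s$ have local degrees $1$ and $\chi(G)$ there.

\subsection{Computation of the signed class}
Let $0\le m\le e'\le e$ and $\E=\OO(e-e')\oplus\E'$. Let $\PP^m\subset\PP H^0(S^2\E')$ be a linear subspace, with hyperplane class $w$. Scaling the summand $\OO(e-e')$ fixes these forms. So $\mathfrak u$ and $\mathfrak s$ restrict to $H^*_{\CC^*}(\PP^m)=\mathbb Q[w,\tau]/(w^{m+1})$. The determinant takes values in a line bundle of class $3w+2\tau$, so
\begin{equation}\label{unsigned}
\mathfrak u=(6w+4\tau)^e .
\end{equation}

\begin{lemma}\label{signed}
Assume one of the following.
\begin{enumerate}
\item $\E'$ is nef. In this case put $n=0$.
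\item $\E'=\OO(n)\oplus\OO(e'-n)$ with $e'-e\le n\le0$, and the forms in $\PP^m$ have zero diagonal entries.
\end{enumerate}
Then
\[ \mathfrak s=2^{2e-e'}\kappa_n\,\tau^{e-e'}w^{e'},\qquad \kappa_n=(-1)^n\,[z^{e'}]\frac{(1+2z)^{e'-n}}{1+z}. \]
In particular, $\kappa_0=1$, $\kappa_{-1}=1-2^{e'+1}$ and $\kappa_{-2}=1+e'2^{e'+1}$.
\end{lemma}

\begin{proof}
A nef $\E'$ specializes to $\OO\oplus\OO(e')$, with $H^1(S^2\E')=0$ throughout. We can then move $\PP^m$ into the off-diagonal forms. So it suffices to treat the second case.

Let $\mathfrak B$ be the smooth stack of triples $(\B,v,H)$ of the following kind. The bundle $\B$ is nef of rank $2$ and degree $e-n$, with $H^1(\B(n))=0$. We have $0\ne v\in H^0(\B(n))$ and $H\in H^0(S^2\B)$. The form
$G=\left(\begin{smallmatrix}0&v\\v&H\end{smallmatrix}\right)$
for $\OO(n)\oplus\B$ lies in $\mathfrak A$. Our family factors through $\mathfrak B$. We have $\det G=-H^\sharp(v)$, where $H^\sharp$ is the adjugate form.

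A bundle together with a nonzero section is unobstructed. So the locus where $v$ has exactly $i$ zeros is smooth of codimension $i$. On it write $v=\phi v_0$ with $\deg\phi=i$. Then $H^\sharp(v_0)$ is the image of $H$ in $H^0(\OO(2e-2i))$ under
\[ 0\to\B(i-n)\to S^2\B\to\OO(2e-2i)\to0. \]
Since $\B(i-n)$ is nef, this image is arbitrary. It is a square in codimension $e-i$. Therefore the preimage of $\mathfrak S$ is a union of loci $W_i$ of pure codimension $e$, where $v$ has $i$ zeros at the general points of $W_i$.

At such a point the zeros $x_j$ of $v$ are simple, $H(x_j)$ is nondegenerate, and $H^\sharp(v_0)(x_j)\ne0$. So $G$ is admissible. The isotropic line $\OO(-n)$ has a saturation of degree $i-n$ in $\V(G)$. Hence $\chi(G)=(-1)^{i-n}$.

Near $x_j$, a deformation of $v$ has the shape $(x-x_j)v_0+\epsilon_jv_1$ for a local frame $v_0,v_1$. The $\epsilon_j$ are transverse coordinates to the locus with $i$ zeros. The two nearby roots of $\det G$ have discriminant $\epsilon_j^2$ times a unit. The other $e-i$ equations of the squares are transversal along $\epsilon=0$. Thus, on $\mathfrak B$,
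\[ \mathfrak s=(-1)^n\sum_i(-2)^i[W_i]. \]

Let $V_j\subset\mathfrak B\times\PP^j$ be defined by the conditions that $\phi\in\PP^j$ divides $v$ and that $H^\sharp(v/\phi)$ is a square. By the same local computation, $[V_j]$ pushes forward to $\sum_i\binom ij2^{i-j}[W_i]$. Since $(2-4)^i=(-2)^i$, the class $\mathfrak s$ is the pushforward of $(-1)^n\sum_j(-4)^j[V_j]$.

Now restrict to $\PP^m$, where $\B=\OO(e-e')\oplus\OO(e'-n)$. Set $\tau=1$, $T=\frac32w+1$ and $k=e-e'+n$. The two components of $v$ have degrees $k$ and $e'$, with coefficients of classes $w+1$ and $w$. Let $u$ be the hyperplane class of $\PP^j$. The two divisibility conditions and the square condition give
\[ [V_j]=\frac{(w+1)^{k+1}}{(w+1-u)^{k+1-j}}\cdot\frac{w^{e'+1}}{(w-u)^{e'+1-j}}\cdot4^{e-j}(T-u)^{e-j}. \]
Here the fractions are expanded in $u$ modulo $u^{j+1}$, which yields polynomials in $w$. The terms with $j>e'$ vanish because $w^{e'+1}=0$. Put
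\[ \rho=\frac{(w+1-u)(w-u)}{u(T-u)},\qquad\text{so that}\qquad u(1+\rho)=\frac{w(w+1-u/2)}{T-u}. \]
Summing the geometric series over $0\le j\le e'$, we obtain
\[ \mathfrak s=(-1)^n4^e\operatorname*{Res}_{u=0}\frac{(w+1)^{k+1}w^{e'}(T-u)^{e+1}\bigl(1-(-\rho)^{e'+1}\bigr)\,du}{(w+1-u)^{k+1}(w-u)^{e'+1}(w+1-u/2)}. \]
The summand $1$ has no pole at $u=0$. In the other summand $(w-u)^{e'+1}$ cancels, so we may set $w=0$ outside the factor $w^{e'}$. This leaves
\[ \mathfrak s=(-1)^{n+e'}4^ew^{e'}\,[u^{e'}]\frac{(1-u)^{e'-n}}{1-u/2}. \]
Substituting $u=-2z$ finishes the proof.
\end{proof}

\begin{corollary}\label{global}
If $\E$ is nef and $\PP^e\subset\PP H^0(S^2\E)$ is a linear subspace, then $\int_{\PP^e}\mathfrak u=6^e$ and $\int_{\PP^e}\mathfrak s=2^e$.
\end{corollary}

\begin{proof}
Specialize $\E$ to $\OO^2\oplus\OO(e)$ and move the subspace. Then apply \eqref{unsigned} and Lemma \ref{signed} with $m=e'=e$.
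\end{proof}

\section{Double covers of hyperelliptic curves}\label{sec4}

\subsection{The construction}
We keep the hypotheses of Theorem \ref{main}, so $d\ge6h-6$. Let $\psi:B\to\PP^1$ be the hyperelliptic map, branched at the roots of a polynomial $f$ of degree $2h+2$. Let $p$ be given by $\Delta\in H^0(\delta^2)$. Put
\[ \varphi=\psi\circ p,\qquad m=d-4=e-2h. \]

The involution $\sigma$ pairs the four sheets of $\tilde C\to B$. The two other pairings form an \'etale double cover $\hat B\to B$, which splits exactly in the Galois case. We denote its involution by $*$. Over $\hat B$, the tautological pairing defines a double cover, given by a line bundle $\hat\delta$ of total degree $d$ and a section $\hat\Delta\in H^0(\hat\delta^2)$. Locally on $B$, we have $\Delta=\hat\Delta\hat\Delta^*$, and $\tilde C$ is obtained by adjoining square roots of $\hat\Delta$ and $\hat\Delta^*$. Conversely, such data define a tower; this is the bigonal construction \cite{Don}. The Prym differentials are
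\[ \omega=\hat\omega/\sqrt{\hat\Delta}+\hat\omega^*/\sqrt{\hat\Delta^*},\qquad\hat\omega\in H^0(K_{\hat B}\otimes\hat\delta). \]

For type $t$, write $\hat B=B'\sqcup B''$, where $\hat\delta$ has degrees $t$ and $d-t$. In the dihedral case put $B'=\emptyset$ and $B''=\hat B$. Denote the restrictions of $(\hat\delta,\hat\Delta,\hat\omega)$ by $(\delta',\Delta',\omega')$ and $(\delta'',\Delta'',\omega'')$. From now on $\Nm$ is the norm down to $\PP^1$.

For fixed $B$, the towers form a finite \'etale cover of the space of reduced branch divisors. So it suffices to treat general data $(\hat\delta,\hat\Delta,\hat\omega)$ in each component. Since $d\ge6h-6$, we have $\deg\delta''\ge3(g(B'')-1)$. Hence $\delta''$ is a general line bundle and
\begin{equation}\label{vanish}
H^1(B'',\delta''\otimes K_{B''}^{-1})=0.
\end{equation}

We also have $H^0(\hat B,\hat\delta^{-1}(1))=0$. On $B''$, and on $B'$ for $t\ge3$, this holds by degree. For $t=1,2$ it holds because $\Delta'$ is general. For $t=0$ it says that $\pi$ is connected and not exceptional. By duality, $H^0(K_{\hat B}\otimes\hat\delta)$ surjects onto each fibre of $\hat B\to\PP^1$. So, for general data:
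\begin{itemize}
\item the polynomial $f\cdot\Nm\hat\Delta\cdot\Nm\hat\omega$ is squarefree;
\item none of the values \eqref{values} vanishes identically when $\zeta\ne0$.
\end{itemize}

\subsection{The Gauss degree}
We now prove Theorem \ref{main}.

\medskip\noindent\textbf{Step one: A Pell equation.}
Put $N=K_B\otimes\delta$. Then $\E=\OO(h-1)\oplus\psi_*N$. The surjection $S^2\psi_*N\to\psi_*N^2$, written $H\mapsto H_B$, has kernel $\OO(m)$. Let $Q\in H^0((S^2\psi_*N)(-m))$ generate this kernel, scaled so that $\det Q=f$. A form
$G=\left(\begin{smallmatrix}q&\beta\\ \beta&H\end{smallmatrix}\right)$
maps to $\zeta\omega^2$ exactly when
\begin{equation}\label{entries}
\beta=\zeta\,\hat\omega\hat\omega^*,\qquad H_B=\zeta\bigl(\hat\Delta^*\hat\omega^2+\hat\Delta\,\hat\omega^{*2}\bigr)-\Delta q .
\end{equation}
So $\zeta$ and the polynomial $q$ of degree $2h-2$ are arbitrary. They determine $G$ up to adding $\lambda Q$, where $\lambda$ is a polynomial of degree $m$. After choosing a splitting, $(\lambda:\zeta:q)$ are coordinates on $\PP(\Pi)=\PP^e$. We write $\PP^m=\{\zeta=q=0\}$.

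The discriminant of the determinant on a pencil of binary quadratic forms is a constant multiple of their resultant. Define the polynomial $A$, of degree $e+2h$, by
\[ \det(G+\lambda Q)=fq\lambda^2+2A\lambda+\det G. \]
We have $q\det(G+\lambda Q)=\det(qH-\beta^2+q\lambda Q)$. Also, by \eqref{entries},
\[ qH_B-\beta^2=-(\hat\Delta q-\zeta\hat\omega^2)(\hat\Delta q-\zeta\hat\omega^2)^*. \]
After normalizing the norm by a constant, we obtain
\begin{equation}\label{pell}
A^2-fq\det G=R,\qquad R:=\Nm(\hat\Delta q-\zeta\hat\omega^2).
\end{equation}
Write $R=R'R''$ for the contributions of $B'$ and $B''$. For $q=0$ we get $A=\zeta^2a$, with $a=\pm\Nm\hat\omega$.

\medskip\noindent\textbf{Step two: The three systems of forms.}
Let $i\in\{0,+,-\}$. The forms $G_i$ with $\zeta=0$ generically span the diagonal matrices of trace zero. A vector isotropic for all of them is proportional to $(1,\pm1,\pm1)$. By \eqref{values}, it is not isotropic when $\zeta\ne0$. So $\Pi\to H^0(S^2\E_i)$ is injective. Moreover $\E_i$ is nef, since a negative quotient would give a common isotropic vector.

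Number the sheets so that $1$ and $2$ lie over the same point of $B$. Then $y_2$ is a constant multiple of $q/f$. On $\PP^m$ we have $G_i=\lambda Q_i$, where $Q_i$ has matrix proportional to $\mathrm{diag}(0,1,-1)$. Let $\OO(-e_i)\subset\E_i^\vee$ be the kernel of $Q_i$, and let $\E_i'\subset\E_i$ be its annihilator. Put $e_i'=\deg\E_i'$.

The restriction of $G_i$ to $\OO(-e_i)$ is $f_iq$, for a fixed polynomial $f_i$. Comparing coefficients of $\lambda^2$ in Proposition \ref{regge} gives $f=f_i\det Q_i$. Therefore
\[ e_i=h-1+\tfrac12\deg f_i,\qquad e_i'=m+\tfrac12\deg(f/f_i). \]

\begin{lemma}\label{types}
Label the signs suitably. If $\pi$ has type $t$, then $f_+=f$ and $\E_+'=\OO(t-2)\oplus\OO(d-t-2)$, and $Q_+$ has zero diagonal entries. In all other cases $\deg f_i<\deg f$ and $\E_i'$ is nef.
\end{lemma}

\begin{proof}
If $(c,0,0)$ generates the kernel, then $f_i$ is proportional to $c^2/f$. As $f$ is squarefree, $f_i$ is proportional to $f$ exactly when the first coordinate on $\LL_i$ is monodromy invariant. We know that $f_0=1$. For $i=\pm$ this coordinate is $a_1a_2\pm a_3a_4$.

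In the dihedral case, a loop on $B$ that does not lift to $\hat B$ changes the sign of $a_1a_2$. It then changes that of $a_3a_4$ too, so neither coordinate is invariant. In the Galois case, $a_1a_2$ and $a_3a_4$ are conjugate functions on $B$ for suitable choices. Only their sum is invariant.

In the Galois case, $\varphi_*\eta=\psi_*\delta'^{-1}\oplus\psi_*\delta''^{-1}$. The first summand has $a_1=a_2$, $a_3=a_4$, and the second has $a_1=-a_2$, $a_3=-a_4$. Modulo the kernel, they give the vectors $2a_1a_3(0,1,\pm1)$, which are isotropic for $Q_+$. These span a subsheaf $\OO(-t)\oplus\OO(t-d)$ of $\E_+'^\vee\otimes K_{\PP^1}$. Both sheaves have degree $-d$, so they are equal.

If $\deg f_i<\deg f$, then $\det Q_i$ is not a square. So $Q_i$ has no rational isotropic vector, and $\E_i'$ has no negative quotient.
\end{proof}

\medskip\noindent\textbf{Step three: The count.}
The following lemma is proved in Steps four and five.

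\begin{lemma}\label{generic}
For general data:
\begin{enumerate}
\item[(a)] If $\zeta=0$ and $q\ne0$, then $\det G$ is not a square.
\item[(b)] If $\lambda\ne0$ and $(\zeta,q)\ne0$, then $\lambda(fq\lambda+2\zeta^2a)$ is not a square.
\item[(c)] Every solution is good. At each solution, $\divv\det:\PP^e\dashrightarrow\PP^{2e}$ is transversal to the squares.
\item[(d)] If a solution has $\chi_i=1$, then $\V_i$ is trivial.
\end{enumerate}
\end{lemma}

By (a) and (c), the preimage of $\mathfrak S$ under each of the three maps $\PP^e\to\mathfrak A$ consists of $\PP^m$ and finitely many reduced points, the solutions. By (d) and Proposition \ref{fibre},
\begin{equation}\label{average}
\deg\GG_\Xi=\tfrac12\sum_{\text{solutions}}(1+\chi_0+\chi_++\chi_-).
\end{equation}
Each of the four sums is a number from Corollary \ref{global}, minus a local degree along $\PP^m$.

To find these local degrees, multiply the class of the extension $0\to\E_i'\to\E_i\to\OO(e_i)\to0$ by $s\in\CC$. For $s\ne0$, identify $\E_i$ with the new extension by the map which is $1$ on $\E_i'$ and $s^{-1}$ on $\OO(e_i)$. The transported forms $G_i(\lambda,s\zeta,s^2q)$ extend to $s=0$. Their limit is
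\[ \begin{pmatrix}f_iq&\zeta\beta_i\\ \zeta\beta_i&\lambda Q_i\end{pmatrix}\quad\text{for the bundle }\OO(e_i)\oplus\E_i', \]
where $\beta_i$ is fixed. The limit has determinant $\lambda(fq\lambda+2\zeta^2a)$.

Work on $\{\lambda\ne0\}\subset\PP^e$, a vector bundle over $\PP^m$. By (b), the limit forms lie in $\mathfrak A$ and meet $\mathfrak S$ only along $\PP^m$. The solutions move to infinity as $s\to0$. So the local degrees along $\PP^m$ are independent of $s$.

At $s=0$ the family is $\CC^*$-equivariant, with $\zeta$ of weight $1$ and $q$ of weight $2$. By the Thom isomorphism, the local degree of a class is the integral over $\PP^m$ of its restriction divided by $(w+\tau)(w+2\tau)^{2h-1}$. Set $\tau=1$.

By \eqref{unsigned}, the local degree of $\mathfrak u$ is the residue at $w=0$ of
\[ \frac{(6w+4)^e\,dw}{w^{m+1}(w+1)(w+2)^{2h-1}}. \]
The finite residues add up to $6^e$. So the number of solutions is the sum of the residues at $-1$ and $-2$. The first is $-2^e$. Substituting $w=-2/(1+2z)$, the second becomes
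\[ 2^{2e-2h+3}\,[z^{2h-2}]\frac{(1-z)^e}{1-4z^2}=2\gamma_{g,h}. \]
Thus there are $2\gamma_{g,h}-2^e$ solutions.

For $\mathfrak s$ we combine Lemmas \ref{signed} and \ref{types}. If $e_i'>m$, the local degree is zero and $\sum\chi_i=2^e$. The only other case is $i=+$ for type $t$, where $e'_+=m$. There the local degree is $2^{2e-m-2h+1}\kappa=2^{e+1}\kappa$, with
\[ \kappa=1\quad(t\ge2),\qquad\kappa=1-2^{m+1}\quad(t=1),\qquad\kappa=1+m2^{m+1}\quad(t=0). \]
Put $\kappa=0$ in the dihedral case. Then \eqref{average} reads
\[ \deg\GG_\Xi=\gamma_{g,h}+2^e(1-\kappa). \]
Since $e=g-2$ and $m=g-2h-2$, this is the formula of Theorem \ref{main}.

\medskip\noindent\textbf{Step four: Excluding special solutions.}
For $q\ne0$, let $S_q\to\PP^1$ be the double cover obtained by adjoining $\sqrt{fq}$. It has arithmetic genus $2h-1$. It is integral because $\deg q<\deg f$. If $\det G=r^2$, then by \eqref{pell} the section $\xi=A+r\sqrt{fq}$ has norm $R$.

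We use the following consequence of Riemann--Roch. On an integral double cover of $\PP^1$ of arithmetic genus $p_a$, take a complete linear system of degree $k\ge2p_a-1$. Then its image in $\PP^k$ has codimension $p_a$.

\begin{proof}[Proof of Lemma \ref{generic}(a)]
Here $R=q^4\Nm\hat\Delta$. On the normalization of $S_q$, the divisor of $\xi$ is the sum of a lift of $4\divv q$ and a lift of $\divv\Nm\hat\Delta$. There are finitely many choices for the first. So, for fixed $\divv q$, the divisor of $\Nm\hat\Delta$ lies in a subset of $\PP^{2d}$ whose codimension is the geometric genus of $S_q$.

Suppose that $q$ has $s$ roots of odd order and $k$ roots of even order away from the roots of $f$. Let $s'$ be the number of its roots of odd order among those of $f$. The geometric genus is $h+(s-s')/2$. Since $s+s'+2k\le2h-2$, this exceeds the number $s+k$ of parameters for $\divv q$. A general $\divv\Nm\hat\Delta$ therefore does not occur.
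\end{proof}

\begin{proof}[Proof of Lemma \ref{generic}(b)]
For $\zeta=0$, use that $fq$ is not a square. Let $\zeta=1$ and suppose that the product is a square. Write $\lambda=\lambda_0\nu^2$ with $\lambda_0$ squarefree and $\deg\nu=k$. Then $fq\lambda+2a=\lambda_0\rho^2$ for a polynomial $\rho$ of degree $2h+k$. So $a$ has the factor
\[ a_1=\rho^2-fq\nu^2,\qquad\deg a_1=4h+2k. \]
Up to scalars, such polynomials depend on at most $4h+2k-1$ parameters. This is a contradiction if $\divv a$ is a general divisor. That holds in the dihedral case. It also holds if $2t\ge h$, because $\delta'$ is then a general line bundle.

Let $2t<h$. Write $a_1=a_1'a_1''$ according to the factors $\Nm\omega'$ and $\Nm\omega''$ of $a$. Fix $a_1'$, with roots $x_1,\dots,x_i$, where $i\le2h-2+t$. The divisor of $a_1''$ is still general. Fix also $\nu$, which is prime to $a_1'$ since $a$ is squarefree. The parameter count gives the same contradiction once we know that the equations
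\[ \rho(x_j)^2=(f\nu^2q)(x_j),\qquad1\le j\le i, \]
have codimension $i$ in the space of $(\rho,q)$.

For $i\le2h-1$ this is clear. Otherwise eliminate $q$. This leaves a space of quadrics $\sum\epsilon_j\rho(x_j)^2$ of dimension $c=i-2h+1$. Each nonzero $\epsilon$ has $s\ge2h$ nonzero entries, because any $2h-1$ values of $q$ are independent. The values of $\rho$ at these $s$ points fill a subspace of codimension at most $s-2h$. So the quadric has rank at least $4h-s\ge4h-i\ge2c$. The locus where the $c$ differentials are dependent then has codimension at least $2c-(c-1)>c$. Hence the quadrics meet in codimension $c$, as required.
\end{proof}

For the rest of the proof fix general data on $B'$. Let $\mathcal T$ be the space of data $(\delta'',\Delta'',\omega'')$ satisfying the conditions of the previous subsection. It is open in a vector bundle over a component of $\Pic B''$.

If $B'\ne\emptyset$, the sections $\Delta'q$ and $\omega'^2$ span a base point free linear system on $B$. It defines a birational map, since $\divv\omega'$ contains no fibre of $\psi$. So, for general $q$, the polynomial $fqR'$ is squarefree.

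\begin{proof}[Proof of Lemma \ref{generic}(c)]
\emph{1) Solutions with $q=0$.} Let $x$ be the image of a zero $b\in\hat B$ of $\hat\omega$. By \eqref{entries}, $\det G(x)=c_x\hat\Delta(b)$, where $c_x\ne0$ depends on $\hat\omega$ but not on $\hat\Delta$ or $G$. There are $e+2h$ such points, and $r$ has only $e+1$ coefficients. So, if $\det G=r^2$, the value of $\hat\Delta$ at one zero of $\omega''$ is determined up to finitely many choices by its values at the other zeros of $\hat\omega$. But \eqref{vanish} says that the values of $\Delta''$ on $\divv\omega''$ are arbitrary. Hence general data have no such solution.

\emph{2) Solutions with $q\ne0$.} Let $x_1,\dots,x_s$ be the common roots of $q$ and $\Nm\hat\omega$, with multiplicities $\mu_j$ in $q$. The pairs consisting of a point of $\mathcal T$ and such a $q$ form a family of dimension
\[ \dim\mathcal T+2h-1-\textstyle\sum\mu_j. \]
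Fix $q$, and fix the zeros $b_j$ of $\hat\omega$ over the $x_j$. The section $\Delta''q-\omega''^2$ vanishes on $Z=\sum_{b_j\in B''}\min(\mu_j,2)\,b_j$. By \eqref{vanish}, the restriction of a variation $\dot\omega''$ to $\divv q$ is arbitrary, apart from vanishing at the $b_j$. So the variations $q\dot\Delta''-2\omega''\dot\omega''$ give all sections vanishing on $Z$. Since $\delta''$ varies freely too, the map
\begin{equation}\label{submersion}
(\delta'',\Delta'',\omega'')\mapsto\divv(\Delta''q-\omega''^2)-Z
\end{equation}
is a submersion to a symmetric power of $B''$. The divisor has degree at least $8h-8$, and at least $10h-10$ if $Z=0$.

Normalize $S_q$ over the $x_j$. The resulting curve has $p_a=2h-1-\sum\lfloor\mu_j/2\rfloor$. Its singular points lie over the other roots of $q$, where $R\ne0$. So $\divv\xi$ lies in the smooth locus. It is the sum of one of finitely many fixed divisors and a lift $D''$ of the image in $\PP^1$ of \eqref{submersion}. Thus $D''$ lies in one of finitely many linear systems, which imposes $p_a$ conditions on the data. The pairs that carry a solution therefore have dimension at most
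\[ \dim\mathcal T-\textstyle\sum\lceil\mu_j/2\rceil. \]
For general data this forces $s=0$. The same count yields:
\begin{quote}
$(\dagger)$ Consider a constructible condition on $(q,D'')$ that holds when $q$ is general and $D''$ is general in any of its linear systems. Then it holds for every solution of a general point of $\mathcal T$.
\end{quote}

These linear systems are very ample. So, by $(\dagger)$, $fqR$ is squarefree for every solution. Now \eqref{pell} shows that $r\ne0$ and that $A$ is prime to $fqrR$. Since $2A$ is the derivative of $\det G$ in the direction $Q$, the solution is good.

\emph{3) Transversality.} We show that $\det G$ is a submersion when both the data and $G$ vary. Fix $q$, and let $\dot F$ be any polynomial of degree $2e$. We have $\deg R'\le\deg A$, and $A$ is prime to $R'$. So we can solve
\[ 2A\dot A-fq\dot F=R'\dot R''. \]
By \eqref{submersion} and scaling, $\dot R''$ comes from a variation of the data. Extend $G$ along this variation, with $q$ fixed. By \eqref{pell}, the variation of $A$ is congruent to $\dot A$ modulo $fq$. Adding a suitable $\dot\lambda Q$ makes it equal to $\dot A$. The variation of $\det G$ is then $\dot F$.

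Hence the total space of solutions is smooth of dimension $\dim\mathcal T$ over the general point of $\mathcal T$. Generic smoothness gives the transversality.
\end{proof}

\medskip\noindent\textbf{Step five: The splitting types.}

\begin{proof}[Proof of Lemma \ref{generic}(d)]
\emph{1) The case $\deg f_i<\deg f$.} The kernel of $Q_i$ gives a section $\Psi$ of $\V_i(e_i)$ with square $f_iq$. Let $\psi_i:S^i\to\PP^1$ be the double cover defined by $f_iq$. It is smooth and connected, since $f_iq$ is squarefree of positive degree.

By the spectral correspondence \cite{BNR}, $\V_i$ is the bundle of traceless endomorphisms of $\psi_{i*}M$ for a line bundle $M$ on $S^i$. On $S^i$ there is an isotropic line subbundle $\ell\subset\psi_i^*\V_i$ orthogonal to $\Psi$. It is isomorphic to $M^{-2}$ up to a pullback from $\PP^1$. Suppose that $\chi_i=1$ but $\V_i$ is not trivial. After twisting, $M$ is effective of degree $g(S^i)-1$. So the class of $\ell$ lies in a proper closed subset of its component of $\Pic S^i$, and this subset depends only on $q$.

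The product of $\ell$ with its conjugate is spanned by the nowhere vanishing tensor $f_iq\cdot\mathbf 1-\Psi^2$, where $\mathbf 1\in S^2\V_i$ is the dual metric. The map $\V_i\to\E_i$ sends $\ell$ into $\E_i'$. In a local splitting with
$G_i=\left(\begin{smallmatrix}f_iq&\beta\\ \beta&H\end{smallmatrix}\right)$,
it sends this tensor to $f_iqH-\beta^2$. As in Step one, the resultant of this binary form with $Q_i$ is $R$, up to a constant. Evaluating $Q_i^\sharp$ on $\ell$ therefore gives a section of a twist of $\ell^{-2}$ with norm $R$. It follows that some lift of $\divv R''$ to $S^i$ has its class in a proper closed subset determined by $q$ and $R'$.

Let $\Sigma$ be the normalization of $S_q\times_{\PP^1}S^i$. It is a connected $(\mathbb Z/2)^2$-cover of $\PP^1$ with $4h$ branch points, so $2g(\Sigma)-2=8h-8$. Put $k=\deg R''\ge10h-10>8h-8$. The map
\[ \Sigma^{(k)}\to\Pic^kS_q\times\Pic^kS^i \]
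is a projective bundle followed by a surjection of abelian varieties, so it is smooth. Hence, for $D''$ general in its linear system, no lift to $S^i$ of its image lies in the given closed subset. This contradicts $(\dagger)$.

\emph{2) The case $i=+$ for type $t$.} Let $\mathcal J\subset\E_+^\vee$ be the preimage of the summand $\OO(2-t)$ of $\E_+'^\vee$. By the proof of Lemma \ref{types}, it is generated by the kernel of $Q_+$ and the vectors coming from $\psi_*\delta'^{-1}$. Generically it is spanned by $(1,0,0)$ and $(0,1,1)$. With $\alpha=\omega_1+\omega_2$ and $\bar\alpha=\omega_3+\omega_4$, the form $G_+$ has matrix
\[ \begin{pmatrix}y_2&\alpha\bar\alpha\\ \alpha\bar\alpha&\alpha^2+\bar\alpha^2-y_2\end{pmatrix} \]
on these vectors, of determinant $-(y_2-\alpha^2)(y_2-\bar\alpha^2)$. So $\mathcal J$ and its form depend only on $q$ and the data on $B'$. Its determinant is a constant multiple of $R'$.

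The cross product embeds $\mathcal J\oplus\Lambda^2\mathcal J$ in $\V_+$. Near a root $x$ of $R'$, choose an orthogonal basis $j_1,j_2$ of $\mathcal J$ where $j_1$ has square $fq$. There are exactly two unimodular overlattices at $x$, obtained by adjoining one of
\[ \bigl(j_1\wedge j_2\pm\sqrt{-fq}\,j_2\bigr)/R'. \]
Let $b\in B$ be the zero of $\Delta'q-\omega'^2$ over $x$. There $q=\omega'^2/\Delta'$, so this choice amounts to a point of $C'$ over $b$. Thus the global unimodular overlattices correspond to the lifts of $\divv(\Delta'q-\omega'^2)$ to $C'$.

In a suitable hyperbolic basis, the two local lattices are $\langle v_1,v_2,v_3\rangle$ and $\langle v_1/R',v_2,R'v_3\rangle$. So changing one point of the lift changes the degree of an isotropic line by one, and reverses the sign.

Now let $q$ vary. We use the uniform position argument \cite[Ch.~III]{ACGH}. Since $C'\times C'$ is irreducible, monodromy is transitive on ordered pairs of points of $C'$ lying over distinct zeros. A simple tangency gives an involution that exchanges the fibres over two zeros and fixes all other points. By transitivity, both such involutions occur for every pair of zeros. Their product flips exactly these two fibres. Hence the overlattices of sign $1$ form one irreducible family, and for general $q$ they all have the same splitting type. By $(\dagger)$, all solutions with $\chi_+=1$ have isomorphic bundles $\V_+$.

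The curve $C$ is not hyperelliptic, by the Castelnuovo--Severi inequality. So $\Xi$ is irreducible \cite[\S7]{Mum}, and its Gauss map is dominant. By Proposition \ref{fibre}, some solution has $\V_+$ trivial. This proves (d) and completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Numerical consequences}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \cite{CK}, the loci $\{\deg\GG_\Theta\le k\}\subset\mathcal A_g$ are closed. Moving the branch points preserves the type and the property of being exceptional. This gives (1).

The towers form a finite \'etale cover of the moduli stack of genus $h$ curves with $2d$ unordered points. So each component contains towers over a hyperelliptic curve with general branch divisor. For $t=0$ and $h\ge3$ we can choose a non-exceptional one, because monodromy is transitive on the nonzero $2$-torsion points of $JB$. This gives (2).
\end{proof}

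\begin{proof}[Proof of Corollary \ref{cor2}]
The term $i=0$ of $\gamma_{g,h}$ is $4^{g-2}$. The term $i=1$ exceeds $(g-2h-2)2^{2g-2h-3}$. Finally $b_7=3432<4^6$ and $b_{n+1}<4b_n$, so $b_{g-1}<4^{g-2}$ for $g\ge8$.
\end{proof}

\end{document}
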